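\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmGraphs}{Theorem \ref{Thm:Graphs}}
\newtheorem*{thmProper}{Theorem \ref{Thm:Proper}}
\newtheorem*{thmDich}{Theorem \ref{Thm:Dichotomy}}
\newtheorem*{corNoReals}{Corollary \ref{Cor:NoReals}}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{exa}[theorem]{Example}
\newtheorem{que}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\age}{\mathrm{Age}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\brd}{\mathrm{BRD}}
\newcommand{\bK}{\mathbf{K}}
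\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pfin}{(\mathcal{P}(\omega)/\mathrm{fin})^+}
\newcommand{\axiom}{\textbf{A.3(2)}}

\begin{document}
\title{Forcing with copies of binary Fra\"iss\'e structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the forcing $\bbP(\bK)$ whose conditions are the copies of a \fr structure $\bK$ inside itself. We prove that for every $n\geq 3$, the poset of copies of the $K_n$-free Henson graph is equivalent to a $\sigma$-closed forcing. This was known for $n=3$, and it settles the remaining cases among the ultrahomogeneous graphs. More generally, $\bbP(\bK)$ is proper and has the Sacks property whenever $\bK$ has a finite binary language and either is indivisible or has finite big Ramsey degrees. None of these assumptions can be dropped; for instance, the copies of the random $3$-uniform hypergraph collapse the continuum. The main tool is a version of the \axiom-ideals of Dobrinen and Zucker \cite{DZ} which exists for every \fr structure in a finite binary language.
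\end{abstract}

\section{Introduction}

The copies of a countably infinite set inside itself are its infinite subsets. Ordered by inclusion, they form one of the best understood notions of forcing. Its separative quotient $\pfin$ is $\sigma$-closed, so no reals are added, and the generic object is a selective ultrafilter.

One can force in the same way with any countable relational structure $\bK$. A \emph{copy} is a subset of $\bK$ which induces a structure isomorphic to $\bK$, and $\bbP(\bK)$ is the set of copies, ordered by inclusion. Two posets are \emph{forcing equivalent} if their Boolean completions are isomorphic. Kurili\'c \cite{Kur_A1D5} proposed to classify structures by the forcing equivalence class of $\bbP(\bK)$. A central case is that of \emph{\fr structures}, the countably infinite relational structures in which every isomorphism between finite substructures extends to an automorphism. Here the problem is closely tied to Ramsey theory. For example, if $\bK$ is \emph{indivisible}, meaning that every finite coloring of its vertices is constant on a copy, then $\bbP(\bK)$ is forcing equivalent to the quotient of the power set of $\bK$ by the ideal of sets which contain no copy.

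So far, \fr structures have been analyzed a few at a time. Kurili\'c and Todorcevic \cite{KT_Q} showed that the poset of copies of the rational order is equivalent to an iteration $\bbS*\dot{\bbR}$, where $\bbS$ is Sacks forcing and $\dot{\bbR}$ is $\sigma$-closed. They went on to the Rado graph \cite{KT_Loc, KT_Rado}, whose poset of copies adds a real, preserves $\omega_1$, and has the Sacks property. Guzm\'an and Todorcevic \cite{GT} sharpened this by showing that it is equivalent to $\bbS*\dot{\bbR}$ with $\dot{\bbR}$ an $\omega$-distributive forcing. Descriptions of the same form hold for the labeled rational orders \cite{KT_Labeled}, and for the ultrahomogeneous tournaments and some related digraphs \cite{KT_Tour}.

Much less is known in the presence of forbidden substructures. For $n\geq 3$, the \emph{Henson graph} $\bH_n$ is the ultrahomogeneous graph which is universal for countable $K_n$-free graphs \cite{Henson}. Lachlan and Woodrow \cite{LW} proved that, up to complementation, every countably infinite ultrahomogeneous graph is a disjoint union of cliques of one size, the Rado graph, or a Henson graph. Unions of cliques give $\sigma$-closed forcings \cite{Kur_Components}. The second main theorem of \cite{GT} is that $\bbP(\bH_3)$ is also equivalent to a $\sigma$-closed forcing. To our knowledge, the following problems have remained open.
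\begin{quote}
What is the forcing $\bbP(\bH_n)$ for $n\geq 4$? Does it add reals, and does it preserve $\omega_1$?
\end{quote}
\begin{quote}
Are the results above instances of a general theorem? In particular, is $\bbP(\bK)$ proper for every indivisible \fr structure $\bK$?
\end{quote}

We answer both. The first theorem finishes the case of graphs.

\begin{thmGraphs}
For every $n\geq 3$, the poset $\bbP(\bH_n)$ is forcing equivalent to a $\sigma$-closed poset. The same therefore holds for every countably infinite ultrahomogeneous graph other than the Rado graph. Under $\mathsf{CH}$, all of these posets are forcing equivalent to $\pfin$.
\end{thmGraphs}

The answer to the second problem depends on the language. Call a language \emph{binary} if its symbols have arity at most two.

\begin{thmProper}
Let $\bK$ be a \fr structure in a finite binary language which is indivisible or has finite big Ramsey degrees. Then $\bbP(\bK)$ satisfies Axiom A, hence is proper, and it has the Sacks property.
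\end{thmProper}

This applies to the generic partial order and, by a theorem of Zucker \cite{Zucker}, to the limit of every finitely constrained binary free amalgamation class. For indivisible structures we can say more. Call a set \emph{large} if it contains a copy. A vertex $v$ partitions $\bK$ into finitely many \emph{types}, according to the relations which hold with $v$.

\begin{thmDich}
Let $\bK$ be an indivisible \fr structure in a finite binary language, and let $v$ be a vertex.
\begin{enumerate}
\item If exactly one type over $v$ is large, then $\bbP(\bK)$ is forcing equivalent to a $\sigma$-closed poset.
\item Otherwise, $\bbP(\bK)$ is forcing equivalent to an iteration $\bbT*\dot{\bbR}$, where the extension by $\bbT$ is generated by one new real and $\dot{\bbR}$ is forced to be $\omega$-distributive.
\end{enumerate}
\end{thmDich}

The alternative between adding a real and being $\sigma$-closed turns out to need only ultrahomogeneity.

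\begin{corNoReals}
For any \fr structure $\bK$, the poset $\bbP(\bK)$ either adds a real or is forcing equivalent to a $\sigma$-closed poset.
\end{corNoReals}

Our proofs are fusion arguments, and the difficulty lies in a single step of the fusion. We are given a copy $Y$, a finite set $F\subseteq Y$ which has to be kept, and a type $p$ over $F$. After choosing a copy $A\subseteq Y\cap p$ which decides some name, we would like to find a copy $Y'$ with
\begin{equation}\label{Eq:Amalgamation}
F\subseteq Y'\subseteq Y\qquad\text{and}\qquad Y'\cap p\subseteq A.
\end{equation}
This is a form of Todorcevic's amalgamation axiom \axiom\ for Ramsey spaces \cite{Tod}, and it is false for the Rado and Henson graphs (Example~\ref{Exa:Failure}). Related amalgamation issues are dealt with in \cite{GT} for the two graphs studied there.

Dobrinen and Zucker \cite{DZ} met this obstruction in their infinite-dimensional Ramsey theory for finitely constrained binary free amalgamation classes. Their idea is to ask for \axiom\ only on an \emph{ideal}. One first passes to a ``generic'' subcopy, which leaves room outside itself for every amalgam that may be needed later, and all smaller subcopies inherit this property. We take this idea from them. Their generic embeddings are built level by level inside special trees called strong diaries. We obtain an ideal adequate for \eqref{Eq:Amalgamation} directly from the amalgamation property, so it is available for every \fr structure in a finite binary language. The only Ramsey theorem needed for Theorem~\ref{Thm:Graphs} is then the indivisibility of the Henson graphs.

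Section~\ref{Sec:Background} collects background, and Section~\ref{Sec:Generic} constructs the ideal of generic copies. Section~\ref{Sec:Width} concerns arbitrary \fr structures. It attaches a \emph{width} to each finite set and derives forcing properties from bounds on the widths. Section~\ref{Sec:Main} uses generic copies to prove such bounds and deduces the main theorems.

Section~\ref{Sec:Optimality} shows that the results are sharp. If we drop from Theorem~\ref{Thm:Proper} the bound on the arity, the finiteness of the language, or the Ramsey assumption, then $\bbP(\bK)$ can be the collapse of the continuum to $\omega$. This happens for the random $3$-uniform hypergraph, so indivisibility alone does not imply properness. We also show, using the generic partial order, that $\bbT$ in Theorem~\ref{Thm:Dichotomy} cannot always be taken to be Sacks forcing.

\section{Background on posets of copies}\label{Sec:Background}

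Throughout, $\bK$ is a \fr structure with underlying set $\omega$, and $\cont=2^{\aleph_0}$. We identify a subset of $\omega$ with the substructure it induces. We write $\emb(\bB,Y)$ for the set of embeddings of $\bB$ into $Y$, and $\age(\bM)$ for the class of finite structures which embed into $\bM$. For a copy $Y$ and a finite $F\subseteq Y$, put
\[ [F,Y]=\{Y'\in\bbP(\bK): F\subseteq Y'\subseteq Y\}. \]

\begin{fact}\label{Fact:Fraisse}
Let $Y$ and $Z$ be copies.
\begin{enumerate}
\item Every embedding of a finite subset of $Y$ into $Z$ extends to an isomorphism from $Y$ onto $Z$.
\item If $\bM$ is countable and $\age(\bM)\subseteq\age(\bK)$, then every embedding of a finite substructure of $\bM$ into $Y$ extends to an embedding of $\bM$ into $Y$.
\item If the language is finite, the countable structures $\bM$ with $\age(\bM)\subseteq\age(\bK)$ have the amalgamation property.
\end{enumerate}
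\end{fact}

The first two items are standard; see \cite[Section 7.1]{Hodges}. The third follows by compactness from amalgamation in $\age(\bK)$, since in a finite language the condition $\age(\bM)\subseteq\age(\bK)$ is expressed by universal sentences. By the first item, whenever $F\subseteq Y$ is finite there is an isomorphism from $\bK$ onto $Y$ which fixes $F$ pointwise. This often lets us assume that $Y=\omega$.

\begin{defin}
Let $F\subseteq\omega$ be finite. Write $x\equiv_F y$ if $\id_F\cup\{(x,y)\}$ is an embedding of $F\cup\{x\}$ into $\bK$. The classes of $\equiv_F$ are the \emph{types over $F$}.
\end{defin}

Each point of $F$ forms a type by itself. In a finite language there are finitely many types over $F$. An embedding which fixes $F$ pointwise sends each point to a point of the same type. Consequently, if $p$ is a large type over $F$, then $Y\cap p$ is large for every copy $Y\supseteq F$.

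For $\bB\in\age(\bK)$, the \emph{big Ramsey degree} $\brd(\bB,\bK)$ is the least $t$ such that every finite coloring of $\emb(\bB,\bK)$ takes at most $t$ values on $\emb(\bB,Y)$ for some copy $Y$. If such a $t<\omega$ exists for every $\bB$, then $\bK$ has \emph{finite big Ramsey degrees}.

Our forcing terminology follows \cite{Jech}. Two copies are compatible iff their intersection is large. A subset of $\bbP(\bK)$ is \emph{open} if it is closed under passing to smaller copies. A set $\cE$ is \emph{predense below $Y$} if every copy inside $Y$ is compatible with a member of $\cE$; equivalently, $Y$ forces that the generic filter meets $\cE$. We write $Y\leq^* A$ if $\{A\}$ is predense below $Y$. This is the order between the values of $Y$ and $A$ in the Boolean completion $\bbB(\bK)$. Below any condition, $\bbP(\bK)$ is isomorphic to itself. Hence either every condition forces that there is a new real, or every condition forces that there is none.

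A poset satisfies \emph{Axiom A} \cite{Baum} if it carries partial orders ${\leq}={\leq_0}\supseteq{\leq_1}\supseteq\cdots$ such that:
\begin{enumerate}
\item[(i)] if $p_{n+1}\leq_n p_n$ for all $n$, then some $q$ satisfies $q\leq_n p_n$ for all $n$;
\item[(ii)] for every $p$, every $n$, and every maximal antichain $\cA$, some $q\leq_n p$ is compatible with only countably many members of $\cA$.
\end{enumerate}
Such posets are proper. A poset has the \emph{Sacks property} if for every sequence $f$ of ordinals of length $\omega$ in the extension, the ground model contains a sequence of sets $(S_k)_{k<\omega}$ with $|S_k|\leq 2^k$ and $f(k)\in S_k$ for all $k$.

Finally, consider the game on a complete Boolean algebra in which players I and II alternately choose non-zero elements $a_0\geq b_0\geq a_1\geq b_1\geq\cdots$. Player II wins if the sequence has a non-zero lower bound. We use the following theorem, which extends a result of Foreman \cite{Foreman}; see also the introduction of \cite{JS}.

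\begin{theorem}[Vojt\'a\v{s} \cite{Voj}, Veli\v{c}kovi\'c \cite{Vel}]\label{Thm:Game}
Suppose that a complete Boolean algebra has a dense subset of size at most $\cont$ and that II has a winning strategy in this game. Then the algebra has a $\sigma$-closed dense subset.
\end{theorem}

\section{Generic copies}\label{Sec:Generic}

\textbf{In this section, the language of $\bK$ is finite and binary.} We begin by seeing why \eqref{Eq:Amalgamation} cannot be arranged for every $A$.

\begin{exa}\label{Exa:Failure}
Let $\bK$ be the Rado graph or a Henson graph, let $F=\{0\}$, and let $p$ be the type of the non-neighbors of $0$. Choose $a_0<a_1<\cdots$ in $p$ so that $i\mapsto a_i$ is an embedding and all neighbors of $a_{i+1}$ below $a_i$ are among $a_0,\dots,a_{i-1}$. Then $A=\{a_i:i<\omega\}$ is a copy, and each vertex outside $A$ has finitely many neighbors in $A$. Any copy $Y'\supseteq F$ contains a neighbor of $0$, and that vertex has infinitely many neighbors in $Y'\cap p$. So $Y'\cap p\not\subseteq A$.
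\end{exa}

Here the trouble is a shortage of vertices outside $A$. To see which vertices are needed, pick an embedding $u$ of $F$ into $A$. We would like to move $A$ so that $u[F]$ lands on $F$, while the points which do not distinguish $u[F]$ from $F$ stay where they are. There are continuum many possible $A$, but only countably many $u$, so room for all of these moves can be reserved in advance.

\begin{defin}\label{Def:Generic}
Let $Z\in[F,Y]$. For $u\in\emb(F,Z)$, put
\[ Z_u=\{z\in Z: u\cup\{(z,z)\}\text{ is an embedding of } F\cup\{z\}\text{ into }Z\}. \]
We call $Z$ \emph{$F$-generic in $Y$} if for every $u\in\emb(F,Z)$ there is an embedding $j\colon Z\to Y$ such that $j\circ u=\id_F$ and $j$ is the identity on $Z_u$.
\end{defin}

Proposition~\ref{Prop:Ideal} and Corollary~\ref{Cor:A32} below are the counterparts of the clauses defining an \axiom-ideal in \cite{DZ}.

\begin{prop}\label{Prop:Ideal}
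Let $Y$ be a copy and $F\subseteq Y$ be finite. Then some $Z\in[F,Y]$ is $F$-generic in $Y$. If $Z$ is $F$-generic in $Y$, then so is every member of $[F,Z]$.
\end{prop}

\begin{proof}
The second assertion follows by restricting the maps $j$. For the first, let $\bM_0$ be the structure induced on $Y$, and list $\emb(F,Y)$ as $\{u_n:n<\omega\}$, allowing repetitions.

For each $n$, the union $u_n\cup\id_{Y_{u_n}}$ is an embedding of $F\cup Y_{u_n}$ into $\bM_0$. Indeed, it is a function by the definition of $Y_{u_n}$. As the language is binary, it is enough to check that it is an embedding on any two points. Two points lie both in $F$, or both in $Y_{u_n}$, or both in $F\cup\{z\}$ for some $z\in Y_{u_n}$, and each case is immediate.

We build countable structures $\bM_0\subseteq\bM_1\subseteq\cdots$ whose ages are contained in $\age(\bK)$. Given $\bM_n$, apply Fact~\ref{Fact:Fraisse}(3) to the inclusion of $F\cup Y_{u_n}$ into $\bM_n$ and to the embedding $u_n\cup\id_{Y_{u_n}}$ of the same set into $\bM_0$. We obtain $\bM_{n+1}\supseteq\bM_n$ and an embedding $j_n\colon\bM_0\to\bM_{n+1}$ such that $j_n\circ u_n=\id_F$ and $j_n$ is the identity on $Y_{u_n}$.

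By Fact~\ref{Fact:Fraisse}(2), there is an embedding $g\colon\bigcup_n\bM_n\to Y$ which fixes $F$ pointwise. Let $Z$ be the image of $\bM_0$ under $g$. Every $u\in\emb(F,Z)$ equals $g\circ u_n$ for some $n$. Then $Z_u=g[Y_{u_n}]$, and $j=g\circ j_n\circ g^{-1}|_Z$ is as required.
\end{proof}

\begin{lemma}\label{Lem:Correct}
Suppose that $Z$ is $F$-generic in $Y$, that $Z'\in[F,Z]$, and that $e\colon Z'\to Z$ is an embedding. Then there is an embedding $h\colon Z'\to Y$ which fixes $F$ pointwise and satisfies $h(z)=e(z)$ whenever $e(z)\equiv_F z$.
\end{lemma}

\begin{proof}
Let $u=e|_F$, take $j$ as in Definition~\ref{Def:Generic}, and put $h=j\circ e$. Then $h$ fixes $F$ pointwise. Suppose $e(z)\equiv_F z$. The embedding $\id_F\cup\{(e(z),z)\}$ followed by $e$ is the map $u\cup\{(e(z),e(z))\}$. So $e(z)\in Z_u$, and $h(z)=j(e(z))=e(z)$.
\end{proof}

\begin{cor}\label{Cor:A32}
Suppose that $Z$ is $F$-generic in $Y$ and that $p$ is a type over $F$. For every copy $A\subseteq Z\cap p$, there is $Y'\in[F,Y]$ with $Y'\cap p\subseteq A$.
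\end{cor}

\begin{proof}
Apply Lemma~\ref{Lem:Correct} to an isomorphism $e\colon Z\to A$, and let $Y'=h[Z]$. For $z\in Z\cap p$ we have $e(z)\equiv_F z$, so $h(z)=e(z)\in A$. Since $h$ fixes $F$ pointwise, $Y'\cap p=h[Z\cap p]$.
\end{proof}

\section{Forcing properties from finite widths}\label{Sec:Width}

In this section, $\bK$ is an arbitrary \fr structure.

\begin{defin}\label{Def:Width}
The \emph{width} $w(F)$ of a finite set $F\subseteq\omega$ is the least $m<\omega$ with the following property. For every copy $Y\supseteq F$ and every dense open $\cD\subseteq\bbP(\bK)$, there are $Y'\in[F,Y]$ and $\cE\subseteq\cD$ such that $|\cE|\leq m$ and $\cE$ is predense below $Y'$. If there is no such $m$, we put $w(F)=\infty$.
\end{defin}

Note that $w(\emptyset)=1$. By ultrahomogeneity, isomorphic finite sets have the same width.

\subsection{Fusion}

Fusion of copies was used for graphs in \cite{KT_Rado, GT}. Here is a form which works in general. Given a copy $Y$, define an embedding $e_Y\colon\bK\to Y$ recursively, letting $e_Y(n)$ be the least $y\in Y$ such that $e_Y|_n\cup\{(n,y)\}$ is an embedding. Such a $y$ exists by Fact~\ref{Fact:Fraisse}(1). Put
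\[ F_n(Y)=\{e_Y(i):i<n\},\qquad\text{and write } Y'\leq_n Y \text{ if } Y'\in[F_n(Y),Y]. \]
If $Y'\leq_n Y$, then $e_{Y'}|_n=e_Y|_n$ by induction. Hence each $\leq_n$ is a partial order.

\begin{lemma}\label{Lem:Fusion}
If $Y_{n+1}\leq_n Y_n$ for all $n<\omega$, then there is a copy $Y_\omega$ with $Y_\omega\leq_n Y_n$ for all $n$.
\end{lemma}

\begin{proof}
The maps $e_{Y_n}|_n$ form an increasing chain, so their union is an embedding $e$ of $\bK$. Let $Y_\omega$ be its image. It contains every $F_n(Y_n)$. We have $e(k)=e_{Y_n}(k)\in Y_n$ for all $n>k$, and the sets $Y_n$ decrease, so $Y_\omega\subseteq Y_n$ for all $n$.
\end{proof}

\begin{prop}\label{Prop:AxiomA}
If every finite set has finite width, then $\bbP(\bK)$ satisfies Axiom A and has the Sacks property.
\end{prop}

\begin{proof}
Clause (i) of Axiom A is Lemma~\ref{Lem:Fusion}. For clause (ii), apply Definition~\ref{Def:Width} to $F_n(Y)$ and the set of copies which are contained in a member of $\cA$. The resulting $Y'\leq_n Y$ is compatible with only finitely many members of $\cA$.

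Let $w_n=w(\{0,\dots,n-1\})$, so that $w(F_n(Y))=w_n$ for every $Y$. Choose $0=k_0<k_1<\cdots$ with $w_n\leq 2^{k_n}$. Let $\dot f$ name an $\omega$-sequence of ordinals, and let $Y_0$ be a copy. The conditions which decide $\dot f|_{k_{n+1}}$ form a dense open set. So we can recursively find $Y_{n+1}\leq_n Y_n$ which leaves at most $w_n$ possibilities for $\dot f|_{k_{n+1}}$. For $k_n\leq k<k_{n+1}$, the condition $Y_\omega$ leaves at most $w_n\leq 2^k$ possibilities for $\dot f(k)$.
\end{proof}

\subsection{Posets which add no reals}

\begin{theorem}\label{Thm:WidthOne}
The following are equivalent.
\begin{enumerate}
\item $\bbP(\bK)$ adds no reals.
\item Every finite set has width $1$.
\item $\bbB(\bK)$ has a $\sigma$-closed dense subset.
\end{enumerate}
\end{theorem}

\begin{proof}
It is standard that (3) implies (1).

Assume (1), and let $F$, $Y$ and $\cD$ be as in Definition~\ref{Def:Width}. We may assume that $Y=\omega$. Fix a maximal antichain $\cA\subseteq\cD$, and extend each $u\in\emb(F,\bK)$ to an automorphism $g_u$. If $G$ is generic, then for each $u$ there is exactly one $A_u\in\cA$ with $g_u[A_u]\in G$. The family $(A_u)_u$ is a countable family of subsets of $\omega$, so by (1) it lies in the ground model. Thus in the ground model there are a copy $Z$ and a family $(A_u)_u$ from $\cA$ such that $Z\leq^* g_u[A_u]$ for all $u$. Choose $u$ with $u[F]\subseteq Z$. Then $Y'=g_u^{-1}[Z]$ contains $F$, and $Y'\leq^* A_u$. This proves (2).

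Now assume (2).

\begin{claim}
For every copy $Y$ and finite $F\subseteq Y$, there is a copy $B\subseteq Y$ such that for every copy $A\subseteq B$, some $Y'\in[F,Y]$ satisfies $Y'\leq^* A$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\cD$ be the set of copies $A$ such that no $Y'\in[F,Y]$ satisfies $Y'\leq^* A$. This set is open, and it contains all copies incompatible with $Y$. If the claim fails, then $\cD$ is dense, which contradicts $w(F)=1$.
\end{proof}

We describe a winning strategy for II on $\bbB(\bK)$, identifying copies with their Boolean values. On the side, II builds copies $Y_n$ with $Y_n$ below $a_n$ and $Y_{n+1}\leq_n Y_n$. When I plays $a_0$, let $Y_0$ be any copy below $a_0$. Given $Y_n$, player II plays the copy $b_n=B$ which the claim provides for $Y_n$ and $F_n(Y_n)$. When I answers with $a_{n+1}\leq b_n$, choose a copy $A\subseteq B$ below $a_{n+1}$. By the choice of $B$, there is $Y_{n+1}\leq_n Y_n$ with $Y_{n+1}\leq^* A$, so $Y_{n+1}$ is below $a_{n+1}$. At the end of the play, the copy $Y_\omega$ from Lemma~\ref{Lem:Fusion} is below every $a_n$. Since $|\bbP(\bK)|\leq\cont$, Theorem~\ref{Thm:Game} gives (3).
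\end{proof}

\begin{cor}\label{Cor:NoReals}
For any \fr structure $\bK$, the poset $\bbP(\bK)$ either adds a real or is forcing equivalent to a $\sigma$-closed poset. \qed
\end{cor}

\section{Posets of copies of binary structures}\label{Sec:Main}

We can now prove our main results.

\begin{theorem}\label{Thm:Proper}
Let $\bK$ be a \fr structure in a finite binary language which is indivisible or has finite big Ramsey degrees. Then $\bbP(\bK)$ satisfies Axiom A, hence is proper, and it has the Sacks property.
\end{theorem}

\begin{theorem}\label{Thm:Dichotomy}
Let $\bK$ be an indivisible \fr structure in a finite binary language, and let $v$ be a vertex.
\begin{enumerate}
\item If exactly one type over $v$ is large, then $\bbP(\bK)$ is forcing equivalent to a $\sigma$-closed poset.
\item Otherwise, $\bbP(\bK)$ is forcing equivalent to an iteration $\bbT*\dot{\bbR}$, where the extension by $\bbT$ is generated by one new real and $\dot{\bbR}$ is forced to be $\omega$-distributive.
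\end{enumerate}
\end{theorem}

We first derive the consequence for graphs.

\begin{theorem}\label{Thm:Graphs}
For every $n\geq 3$, the poset $\bbP(\bH_n)$ is forcing equivalent to a $\sigma$-closed poset. The same therefore holds for every countably infinite ultrahomogeneous graph other than the Rado graph. Under $\mathsf{CH}$, all of these posets are forcing equivalent to $\pfin$.
\end{theorem}

\begin{proof}
The graph $\bH_n$ is indivisible. This is due to Komj\'ath and R\"odl \cite{KR} for $n=3$, and to El-Zahar and Sauer \cite{ES} in general. The types over a vertex $v$ are $\{v\}$, the neighbors of $v$, and the remaining vertices. The neighbors of $v$ span no $K_{n-1}$, whereas every copy contains one. So only the third type is large, and Theorem~\ref{Thm:Dichotomy}(1) applies.

A graph has the same copies as its complement. By \cite{LW}, it remains to consider the disjoint union of $m$ cliques of size $k$, where $\max(m,k)=\omega$. These cases are known \cite{Kur_Components} and are quickly checked. If $k$ is finite, the copies are the unions of infinitely many of the cliques, and the separative quotient is $\pfin$. If $m$ is finite, the copies are the sets which meet each clique in an infinite set, and we get the $m$-th power of $\pfin$. If $m=k=\omega$, the graph is indivisible and the neighbors of a vertex form a clique, so Theorem~\ref{Thm:Dichotomy}(1) applies again.

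Each of these graphs contains two disjoint copies, so its poset of copies is atomless. It is well known that under $\mathsf{CH}$, an atomless complete Boolean algebra of density at most $\cont$ with a $\sigma$-closed dense subset is isomorphic to the completion of $\mathcal P(\omega)/\mathrm{fin}$.
\end{proof}

By Proposition~\ref{Prop:AxiomA}, Theorem~\ref{Thm:Proper} follows once all widths are shown to be finite. Subsection~\ref{Subsec:Indivisible} does this for indivisible structures and proves Theorem~\ref{Thm:Dichotomy}. Subsection~\ref{Subsec:BRD} does it for structures with finite big Ramsey degrees. \textbf{In both subsections, the language is finite and binary.}

\subsection{Indivisible structures}\label{Subsec:Indivisible}

\begin{prop}\label{Prop:Types}
Let $Y$ be a copy, $F\subseteq Y$ be finite, and $\cD$ be dense open. There is $Y'\in[F,Y]$ such that for each large type $p$ over $F$, the set $Y'\cap p$ is contained in some $A_p\in\cD$. If $\bK$ is indivisible, then $w(F)$ is at most the number of large types over $F$.
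\end{prop}

\begin{proof}
Let $p$ be a large type over $F$, and let $Z$ be $F$-generic in $Y$. Since $Z\cap p$ is large, it contains some $A_p\in\cD$. Corollary~\ref{Cor:A32} gives $Y_1\in[F,Y]$ with $Y_1\cap p\subseteq A_p$. Repeat this inside $Y_1$ with the next large type, and so on. The inclusions already obtained are preserved, so after finitely many steps we reach $Y'$.

If $\bK$ is indivisible, then every copy inside $Y'$ contains a copy which lies in a single type $p$. This type is large, and the smaller copy is contained in $A_p$. So the conditions $A_p$ form a predense set below $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dichotomy}]
By indivisibility, all one-point substructures of $\bK$ are isomorphic. So the number of large types over $v$ does not depend on $v$. Also by indivisibility, there is at least one large type over every finite set.

Suppose that only one type over $v$ is large, and let $F$ be finite and non-empty. Since the language is binary, a type over $F$ is an intersection of types over the individual points of $F$. If it is large, so is each of these. Hence only one type over $F$ is large, and $w(F)=1$ by Proposition~\ref{Prop:Types}. Now (1) follows from Theorem~\ref{Thm:WidthOne}.

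Suppose instead that two types over $v$ are large. The copies which lie in a single type over $v$ form a dense open set $\cD$. Every copy $Y'\ni v$ has large intersection with two different types, so no $A\in\cD$ satisfies $Y'\leq^* A$. Thus $w(\{v\})>1$, and $\bbP(\bK)$ adds a real by Theorem~\ref{Thm:WidthOne}.

Let $G$ be generic over the ground model $V$. For each finite $F$, exactly one type $x_G(F)$ over $F$ contains a member of $G$. We call $x_G$ the \emph{generic type}. It is a function between two countable sets of $V$, so we may regard it as a real. We show that every $\omega$-sequence of ordinals in $V[G]$ belongs to $V[x_G]$.

Let $\dot f$ name such a sequence, and let $Y_0$ be any copy. Given $Y_n$, write $F_n=F_n(Y_n)$. By Proposition~\ref{Prop:Types}, choose $Y_{n+1}\leq_n Y_n$ so that for each large type $p$ over $F_n$, some condition $A_{n,p}\supseteq Y_{n+1}\cap p$ forces $\dot f(n)$ to have a particular value $\alpha_{n,p}$. Let $Y_\omega$ be given by Lemma~\ref{Lem:Fusion}. If $Y_\omega\in G$ and $p=x_G(F_n)$, then some member of $G$ lies inside $Y_\omega\cap p$. So $p$ is large and $A_{n,p}\in G$. Therefore $Y_\omega$ forces that $\dot f(n)=\alpha_{n,x_G(F_n)}$ for all $n$, and hence that $\dot f\in V[x_G]$. As $Y_0$ was arbitrary, this is forced by every condition.

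In particular $x_G\notin V$, because $V[G]$ contains a new real. Let $\bbT$ be the complete subalgebra of $\bbB(\bK)$ generated by the Boolean values of the statements $x_G(F)=p$. Then $V[G\cap\bbT]=V[x_G]$. The quotient $\dot{\bbR}$ adds no $\omega$-sequence of ordinals to this model, so it is $\omega$-distributive.
\end{proof}

\subsection{Structures with finite big Ramsey degrees}\label{Subsec:BRD}

Now suppose that $\bK$ has finite big Ramsey degrees. A copy need not contain a copy lying in a single type, so we have to treat several types at once. An embedding may permute the pieces involved, and we will need to undo this before applying Lemma~\ref{Lem:Correct}.

For finite $F$, let $t(F)$ be the least $t$ such that for every copy $Y\supseteq F$, every finite coloring of the vertices of $Y$ takes at most $t$ values on some member of $[F,Y]$. The next proof is the usual device for adding constants to a Ramsey statement.

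\begin{lemma}\label{Lem:LocalDegree}
$t(F)$ is finite.
\end{lemma}

\begin{proof}
We may assume that $Y=\omega$. Let $\chi$ be a finite coloring of $\omega$. Extend each $u\in\emb(F,\bK)$ to an automorphism $g_u$, and give each pair $(u,y)$ with $y\notin u[F]$ the color $\chi(g_u^{-1}(y))$. These pairs are the embeddings of the finitely many one-point extensions $\bB$ of $F$ in $\age(\bK)$. So there is a copy $Z$ in which they receive at most $s=\sum_{\bB}\brd(\bB,\bK)$ colors. Choose $u\in\emb(F,Z)$. The copy $g_u^{-1}[Z]$ contains $F$, and $\chi$ takes at most $s+|F|$ values on it.
\end{proof}

\begin{prop}\label{Prop:Blocks}
Let $F$ be finite, $t=t(F)$, and $d=t(\emptyset)$. Then $w(F)\leq\binom{t}{d}$.
\end{prop}

\begin{proof}
Fix a copy $Y\supseteq F$ and a dense open set $\cD$. We first find $Y_0\in[F,Y]$ and a partition of $Y_0$ into $t$ \emph{classes} such that:
\begin{enumerate}
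\item[(a)] every member of $[F,Y_0]$ meets every class;
\item[(b)] every class lies in one type over $F$;
\item[(c)] every copy inside $Y_0$ meets at least $d$ classes;
\item[(d)] if a union $W$ of classes is large, then $W\cap Z$ is large for all $Z\in[F,Y_0]$.
\end{enumerate}
By the minimality of $t$ and Fact~\ref{Fact:Fraisse}(1), some finite coloring of $Y$ takes at least $t$ values on every member of $[F,Y]$. Likewise, some finite coloring of $Y$ takes at least $d$ values on every copy inside $Y$. Form the product of these two colorings and the coloring by types over $F$. It takes exactly $t$ values on some $Y_0\in[F,Y]$, and its color classes satisfy (a)--(c). These properties persist when we restrict the partition to a member of $[F,Y_0]$. Restricting so as to minimize the number of large unions of classes gives (d).

We also have a pigeonhole principle.
\begin{enumerate}
\item[(e)] For every $Z\in[F,Y_0]$ and every finite coloring $\psi$ of $Z$, there is $Z'\in[F,Z]$ such that $\psi$ is constant on $Z'\cap P$ for each class $P$.
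\end{enumerate}
Indeed, the product of $\psi$ with the partition takes at most $t$ values on some $Z'\in[F,Z]$, and by (a) each of the $t$ classes accounts for at least one value.

Call a large union of exactly $d$ classes a \emph{block}. By (c) and the definition of $d$, every copy inside $Y_0$ contains a copy which lies in a block.

\begin{claim}
For every block $W$ and every $Y_1\in[F,Y_0]$, there is $Y_2\in[F,Y_1]$ such that $Y_2\cap W$ is contained in a member of $\cD$.
\end{claim}

\begin{proof}[Proof of claim]
Let $Z_0$ be $F$-generic in $Y_1$. For $i=1,\dots,d!$ we proceed as follows. By (d), there is $A_i\in\cD$ with $A_i\subseteq Z_{i-1}\cap W$. Fix an isomorphism $e_i\colon Z_{i-1}\to A_i$. By (e), there is $Z_i\in[F,Z_{i-1}]$ such that for each class $P\subseteq W$, the set $e_i[Z_i\cap P]$ lies in a single class $\pi_i(P)\subseteq W$. The set $e_i[Z_i\cap W]$ is large by (d), so it meets $d$ classes by (c). Hence $\pi_i$ is a permutation of the $d$ classes in $W$.

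Two of the $d!+1$ permutations $\pi_1\circ\cdots\circ\pi_i$, for $0\leq i\leq d!$, are equal. So there are $1\leq a\leq b\leq d!$ such that $\pi_a\circ\cdots\circ\pi_b$ is the identity. Each $e_i$ maps $Z_i$ into $Z_{i-1}\cap W$, so
\[ e=e_a\circ\cdots\circ e_b|_{Z_b} \]
is an embedding of $Z_b$ into $A_a\subseteq Z_0$, and $e[Z_b\cap P]\subseteq P$ for every class $P\subseteq W$. By (b), we have $e(z)\equiv_F z$ for all $z\in Z_b\cap W$. Lemma~\ref{Lem:Correct} now gives an embedding $h\colon Z_b\to Y_1$ which fixes $F$ pointwise and agrees with $e$ on $Z_b\cap W$.

By (e), choose $Z'\in[F,Z_b]$ such that for each of the $t$ classes $P$, the set $h[Z'\cap P]$ lies in a single class $\rho(P)$. Put $Y_2=h[Z']\in[F,Y_1]$. By (a), the map $\rho$ is onto, so it is a permutation of the classes. It fixes each class inside $W$, and hence it sends the other classes to classes outside $W$. Therefore $Y_2\cap W=h[Z'\cap W]\subseteq A_a$.
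\end{proof}

Apply the claim to each block in turn. We obtain $Y'\in[F,Y_0]$ such that for every block $W$, the set $Y'\cap W$ is contained in some $A_W\in\cD$. There are at most $\binom{t}{d}$ conditions $A_W$, and they form a predense set below $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Proper}]
All widths are finite by Proposition~\ref{Prop:Types} or Proposition~\ref{Prop:Blocks}, so Proposition~\ref{Prop:AxiomA} applies.
\end{proof}

\section{Optimality}\label{Sec:Optimality}

Theorem~\ref{Thm:Proper} has three assumptions: the language is binary, the language is finite, and $\bK$ has a Ramsey property. We show that omitting any one of them allows $\bbP(\bK)$ to be the L\'evy collapse $\col(\omega,\cont)$. The following criterion is a standard disjoint refinement argument.

\begin{lemma}\label{Lem:Collapse}
Let $\bK$ be a \fr structure, $F\subseteq\omega$ a finite set, and $\mathfrak O$ a family of pairwise disjoint open subsets of $\bbP(\bK)$. Suppose that every copy containing $F$ has subcopies in $\cont$ many members of $\mathfrak O$. Then $\bbP(\bK)$ is forcing equivalent to $\col(\omega,\cont)$.
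\end{lemma}

\begin{proof}
There are $\cont$ pairs $(Y,\alpha)$ with $Y\supseteq F$ a copy and $\alpha<\cont$. By a recursion of length $\cont$, choose pairwise distinct $\cO_{Y,\alpha}\in\mathfrak O$ such that $Y$ has a subcopy in $\cO_{Y,\alpha}$. The sets $\cO_\alpha=\bigcup_Y\cO_{Y,\alpha}$ are open and pairwise disjoint, and every copy containing $F$ has a subcopy in each of them.

Extend each $u\in\emb(F,\bK)$ to an automorphism $g_u$. For a generic filter $G$, put $f(u)=\alpha$ if $g_u[A]\in G$ for some $A\in\cO_\alpha$. This defines a partial function on a countable set. Given a copy $Y$ and $\alpha<\cont$, choose $u\in\emb(F,Y)$. Then $g_u^{-1}[Y]$ has a subcopy $A\in\cO_\alpha$, and $g_u[A]\subseteq Y$ forces $f(u)=\alpha$. So $f$ is forced to map onto the ground model's $\cont$. A poset of size $\cont$ which makes $\cont$ countable is equivalent to $\col(\omega,\cont)$; see \cite[Lemma 26.7]{Jech}.
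\end{proof}

Under $\mathsf{CH}$, this is the only way in which properness can fail.

\begin{cor}\label{Cor:CH}
Assume $\mathsf{CH}$. For every \fr structure $\bK$, the poset $\bbP(\bK)$ satisfies Axiom A or is forcing equivalent to $\col(\omega,\cont)$.
\end{cor}

\begin{proof}
Suppose that clause (ii) of Axiom A fails for $Y$, $n$ and $\cA$. Put $F=F_n(Y)$, and let $g\colon\bK\to Y$ be an isomorphism which fixes $F$ pointwise. Apply Lemma~\ref{Lem:Collapse} to the open sets $\{B: g[B]\subseteq A\}$ for $A\in\cA$.
\end{proof}

\subsection{Higher arities and infinite languages}

We use a familiar observation. Suppose that $\bK$ embeds the lexicographic product $\bK[\bK]$, in which each vertex is replaced by a copy of $\bK$. Then $\bK$ is indivisible. Indeed, given a $2$-coloring of the product, either some fiber has only the first color, or we can pick a point of the second color from every fiber. This applies to both structures in the next theorem. The random $3$-uniform hypergraph also has finite big Ramsey degrees \cite{BCHKV}.

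\begin{theorem}\label{Thm:Hypergraph}
$\bbP(\bK)$ is forcing equivalent to $\col(\omega,\cont)$ if $\bK$ is either of the following:
\begin{enumerate}
\item the random $k$-uniform hypergraph, for any $k\geq 3$;
\item the \fr limit of the finite complete graphs whose edges are colored by natural numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $F$ of size $k-2$. Call a copy $A$ \emph{independent} if $A\cap F=\emptyset$ and no set $F\cup\{x,y\}$ with $x,y\in A$ is an edge. Let $\cA$ be a maximal family of pairwise incompatible independent copies.

Define a hypergraph on $F\cup 2^{<\omega}$ with two kinds of edges. A chain of $k$ nodes is an edge if the set of their lengths is an edge of $\bK$. A set $F\cup\{s,s'\}$ is an edge if $s$ and $s'$ are incomparable nodes. Given a copy $Y\supseteq F$, embed this hypergraph into $Y$ so that $F$ is fixed pointwise. Each branch $r\in 2^\omega$ yields an independent copy $Z_r\subseteq Y$, which is compatible with some $A_r\in\cA$. A set with infinite intersection with two different $Z_r$ contains the images of two incomparable nodes, so it is not independent. Hence the $A_r$ are pairwise distinct. Apply Lemma~\ref{Lem:Collapse} to the open sets $\{B:B\subseteq A\}$ for $A\in\cA$.

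(2) Fix a vertex $v$ and an almost disjoint family of $\cont$ infinite subsets of $\omega$. For $S$ in this family, let $\cO_S$ consist of the copies $A\not\ni v$ such that the edges from $v$ to $A$ have pairwise distinct colors, all in $S$. These sets are open and pairwise disjoint. By Fact~\ref{Fact:Fraisse}(2), every copy containing $v$ has a subcopy in each $\cO_S$, so Lemma~\ref{Lem:Collapse} applies.
\end{proof}

\subsection{A counterexample in a finite binary language}

Consider graphs in which every edge is red, blue, or green. For $n\geq 5$, let $\bT_n$ be the complete graph on $n$ vertices in which one Hamilton cycle is red and all other edges are blue. Note that $\bT_n$ embeds into $\bT_m$ only if $n=m$. For two colored graphs $\bB$ and $\bB'$, let $\bB\vee\bB'$ be their disjoint union with all edges between the two parts added in green. The structures $\bT_n\vee\bT_n$ are complete graphs, so the finite colored graphs which embed none of them form a free amalgamation class.

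\begin{theorem}\label{Thm:BinaryCollapse}
If $\bK$ is the limit of this class, then $\bbP(\bK)$ is forcing equivalent to $\col(\omega,\cont)$.
\end{theorem}

\begin{proof}
Below, indices $m$ and $n$ are at least $5$. Call $C\subseteq\omega$ an \emph{$n$-cycle} if it induces $\bT_n$. For finite $C$, let $N(C)$ be the set of vertices joined in green to every point of $C$. If $C$ is an $n$-cycle, then $N(C)$ contains no $n$-cycle. Let $J_n$ be the ideal generated by the sets which, for some $m\neq n$, contain no $m$-cycle. Whether a set belongs to $J_n$ depends only on the structure it induces.

\begin{claim}
If $A$ is a copy and $C\subseteq A$ is an $n$-cycle, then $A\cap N(C)\notin J_n$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $A\cap N(C)=X_1\cup\dots\cup X_r$, where $X_i$ contains no $m_i$-cycle and $m_i\neq n$. Let $\bL$ be the lexicographic product of $\bT_{m_1},\dots,\bT_{m_r}$, a complete graph with red and blue edges. By induction on $r$, whenever $\bL$ is covered by $r$ sets, there is an $i$ such that the $i$-th set embeds $\bT_{m_i}$.

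A \emph{module} is a set of vertices to which each outside vertex is joined in a single color. Since $n\geq5$, the only module of $\bT_n$ with more than one point is $\bT_n$ itself. So a copy of $\bT_n$ in a lexicographic product either lies in one fiber or meets each fiber at most once. It follows that $\bT_n$ does not embed into $\bL$.

A copy of $\bT_m\vee\bT_m$ in $C\vee\bL$ would have one half in $C$, which forces $m=n$, and the other half in $\bL$. This is impossible, so $C\vee\bL\in\age(\bK)$. By Fact~\ref{Fact:Fraisse}(2), $\bL$ embeds into $A\cap N(C)$, a contradiction.
\end{proof}

Fix a vertex $v$, and write $N(v)$ for $N(\{v\})$. For $S\subseteq\omega\setminus 5$, let $\cO_S$ be the set of copies $A$ such that for every $n$ and every $n$-cycle $C\subseteq A$,
\[ (A\cap N(C))\setminus N(v)\in J_n\ \text{ if } n\in S,\qquad A\cap N(C)\cap N(v)\in J_n\ \text{ if } n\notin S. \]
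These sets are open, and by the claim they are pairwise disjoint. By Lemma~\ref{Lem:Collapse}, it is enough to show that each copy $Y\ni v$ has a subcopy in each $\cO_S$.

List the $n$-cycles of $\bK$, for all $n$, as $C_0,C_1,\dots$. Let $U$ be the set of $x\in\bigcup_i N(C_i)$ such that the least $i$ with $x\in N(C_i)$ satisfies $|C_i|\in S$. If $|C_k|=n$, then
\[ E=\bigcup\{N(C_i): i<k,\ |C_i|\neq n\} \]
belongs to $J_n$. The set $N(C_k)\setminus E$ is contained in $U$ if $n\in S$, and is disjoint from $U$ otherwise. Add to $\bK$ a new vertex, joined in green to the points of $U$ and to nothing else. It lies on no red edge, so no forbidden structure appears. Embed the result into $Y$, sending the new vertex to $v$. The image of $\bK$ belongs to $\cO_S$.
\end{proof}

\subsection{The first iterand need not be Sacks forcing}

In each of the earlier examples from the introduction which adds a real, the poset of copies is equivalent to Sacks forcing followed by an $\omega$-distributive forcing. One might hope to put this into Theorem~\ref{Thm:Dichotomy}(2). The generic partial order shows that this is impossible. It embeds every countable partial order, so it is indivisible, and the types of the points below, above, and incomparable to a given point are all large. The proof uses the fact that reals in a Sacks extension are covered by homogeneous closed sets from the ground model; compare \cite{GKKS}.

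\begin{theorem}\label{Thm:NotSacks}
Let $\bK=(\omega,\prec)$ be the generic partial order. Then $\bbP(\bK)$ is proper, has the Sacks property, and adds a real. It is not forcing equivalent to any iteration $\bbS*\dot{\bbR}$ in which $\dot{\bbR}$ is forced to add no reals.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{Thm:Proper} and \ref{Thm:Dichotomy}. Let $X=\{\prec,\succ,\perp\}^\omega$, where $\perp$ denotes incomparability. We view the generic type as the point $x\in X$ such that the members of $x_G(\{v\})$ stand in relation $x(v)$ to $v$. Call $y,z\in X$ \emph{separated} if $\{y(v),z(v)\}=\{\prec,\succ\}$ for some $v$. This relation is open, symmetric and irreflexive. Call $C\subseteq X$ \emph{homogeneous} if either all pairs of distinct points of $C$ are separated, or none are.

Suppose that $\bbP(\bK)$ is equivalent to such an iteration. Then $x\in V[s]$ for a Sacks real $s$. So $x=f(s)$, where $f\in V$ is a continuous function on a perfect set in the Sacks generic filter. Color a pair $\{a,b\}$ from this set according to whether $f(a)$ and $f(b)$ are equal, separated, or neither. By Galvin's theorem \cite[Theorem 19.7]{Kechris}, every finite Borel coloring of the pairs from a perfect set is constant on the pairs from some perfect subset. By genericity, such a subset $P$ belongs to the Sacks generic filter. Then $C=f[P]$ is a closed homogeneous set coded in $V$ which contains $x$. Fix a copy $Y$ which forces $x\in C$.

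Now work in $V$. For a copy $A$, let $T(A)$ be the set of $y\in X$ such that for every $n$, the set
\[ \{a\in A: a\text{ stands in relation } y(v)\text{ to } v \text{ for every } v<n\} \]
is large. By indivisibility and K\"onig's lemma, $T(A)\neq\emptyset$. If $A\subseteq Y$ and $y\in T(A)$, then for every $n$ some subcopy of $Y$ forces $x|_n=y|_n$. As $C$ is closed, $T(A)\subseteq C$.

Since $Y$ embeds every countable partial order, it contains copies $A_0,A_1,A_2$ and a point $v$ such that $A_0\prec v\prec A_1$ and every point of $A_2$ is incomparable to every point of $A_0\cup\{v\}\cup A_1$. Choose $y_i\in T(A_i)$ for $i<3$. These three points of $C$ take different values at $v$, and $y_0$ and $y_1$ are separated. If $y_0$ and $y_2$ were separated, then some vertex would lie between a point of $A_0$ and a point of $A_2$, making these two points comparable. So they are not separated, and $C$ is not homogeneous. This is a contradiction.
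\end{proof}

In particular, by \cite{KT_Q} and \cite{GT}, the generic partial order gives a forcing different from those of the rationals and of the Rado graph. We close with two questions suggested by these examples.

\begin{que}
For which indivisible \fr structures in a finite binary language is the algebra $\bbT$ generated by the generic type equivalent to Sacks forcing? How many algebras arise in this way?
\end{que}

\begin{que}
Can $\mathsf{CH}$ be removed from Corollary~\ref{Cor:CH}? Does $\mathsf{ZFC}$ prove that the posets $\bbP(\bH_n)$, for $n\geq 3$, are pairwise forcing equivalent?
\end{que}

\end{document}
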